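\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\def\ve{\varepsilon}
\def\th{\theta}
\def\p{\partial}
\def\f{\frac}
\def\na{\nabla}
\def\al{\alpha}
\def\ka{\kappa}
\def\ga{\gamma}
\def\O{\Omega}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title[Swirl and radial criteria without symmetry]{Regularity criteria on the swirl and on the radial velocity without axial symmetry}
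\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D viscous and resistive MHD-Boussinesq system without thermal diffusivity, which contains the Navier-Stokes equations. We prove that the Prodi-Serrin condition $L^8_tL^4_x$ is needed only modulo axially symmetric swirl-free velocity fields. No symmetry is assumed, and the swirl-free part of the velocity is subject to no condition. The proof rests on a family of modified energies, built from the resolvent of a harmonic oscillator, and on a maximum principle in the parameter of this family. We also prove that, in the absence of a magnetic field and again without symmetry, a critical Prodi-Serrin condition on the radial velocity alone excludes singularities on the axis. For axially symmetric solutions this condition gives regularity everywhere, with a magnetic field having all three components.
\end{abstract}

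\maketitle

\section{Introduction}
We consider the MHD-Boussinesq system in $\bR^3$ with unit viscosity, unit resistivity and no thermal diffusivity:
\be\label{MB}
\left\{
\begin{aligned}
&\p_tu+u\cdot\na u+\na P-\Delta u=h\cdot\na h+\rho e_3,\\
&\p_th+u\cdot\na h-h\cdot\na u-\Delta h=0,\\
&\p_t\rho+u\cdot\na\rho=0,\\
&\na\cdot u=\na\cdot h=0.
\end{aligned}
\right.
\ee
The unknowns are the velocity $u$, the magnetic field $h$, the total pressure $P$ and the temperature fluctuation $\rho$. For $h\equiv0$ this is the Boussinesq system, and for $h\equiv0$, $\rho\equiv0$ it is the Navier-Stokes system. By a strong solution on $[0,T_*)$, $T_*<\infty$, we mean a solution with $(u,h,\rho)\in C([0,T_*);H^m)$ for an integer $m\geq3$.

Let $(r,\th,z)$ be cylindrical coordinates, with the usual frame $e_r,e_\th,e_z$. Let $O(2)$ act on $\bR^3$ by rotations about the $z$-axis and reflections in planes containing it. For an arbitrary vector field $u$ we set
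\[
\cP u(x):=\int_{O(2)}R^Tu(Rx)\,dR=\Big(\f1{2\pi}\int_0^{2\pi}u^r\,d\th\Big)e_r+\Big(\f1{2\pi}\int_0^{2\pi}u^z\,d\th\Big)e_z .
\]
This is the orthogonal projection onto the axially symmetric fields without swirl. We split the velocity as
\[
u=b+v,\qquad b:=\cP u .
\]
If $u$ is axially symmetric, then $v=u^\th e_\th$ is its swirl. In general $v$ consists of the mean swirl and of all the modes that depend on $\th$. Our first condition does not involve $b$. Below, $\ve_0>0$ is a small absolute constant.

\begin{condition}\label{COND1}
Let $N(t)$ be either $\|(v,h)(t)\|_{L^4}^8$, or $\|\na(v,h)(t)\|_{L^p}^q$ with $\f3p+\f2q=2$ and $\f{12}7\leq p\leq\f{12}5$. We assume
\be\label{C1}
\limsup_{\tau\to0^+}\int_{T_*-2\tau}^{T_*-\tau}N(t)\,dt<\ve_0 .
\ee
\end{condition}

In particular, \eqref{C1} holds if $(v,h)\in L^8(0,T_*;L^4)$, whatever the size of the norm. The second condition concerns a single scalar. Let $d(x)$ be either $r$ or $|x|$, and let $u^d:=u\cdot\na d$ be the cylindrical or the spherical radial velocity.

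\begin{condition}\label{COND2}
Either
\be\label{C2}
\int_0^{T_*}\|u^d(t)\|_{L^p}^q\,dt<\infty,\quad\text{where}\quad\f3p+\f2q=1,\quad3<p<\infty,
\ee
or $\sup_{0\leq t<T_*}\|u^d(t)\|_{L^3}<\ve_0$.
\end{condition}

The main result is the following.

\begin{theorem}\label{th1}
Let $(u,h,\rho)$ be a strong solution of \eqref{MB} on $[0,T_*)$, with no symmetry assumed. It extends as a strong solution beyond $T_*$ if and only if Condition \ref{COND1} holds.
\end{theorem}

The direction of the buoyancy plays no role in the proof, so any line may serve as the axis. Moreover $\|v\|_{L^4}\leq2\|u-\tilde b\|_{L^4}$ for every axially symmetric swirl-free field $\tilde b$. Hence, if a Navier-Stokes solution blows up at $T_*$, then for every axis
\[
\limsup_{t\to T_*}\,(T_*-t)^{1/8}\inf_{\tilde b}\|u(t)-\tilde b\|_{L^4}\geq c
\]
with an absolute constant $c>0$. This is Leray's rate, now for the distance from $u$ to the swirl-free class.

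For the radial velocity we have:

\begin{theorem}\label{th2}
Let $(u,h,\rho)$ be a strong solution of \eqref{MB} on $[0,T_*)$.

(i) Suppose that $h\equiv0$ and that Condition \ref{COND2} holds, with no symmetry assumed. Then for every $x_0$ with $d(x_0)=0$ there is $\ell>0$ such that $u$ is bounded in $B_\ell(x_0)\times(T_*-\ell^2,T_*)$.

(ii) Suppose that the solution is axially symmetric, all three components of $u$ and of $h$ being allowed. It extends as a strong solution beyond $T_*$ if and only if Condition \ref{COND2} holds with $d=r$.
\end{theorem}

\begin{remark}
These are conditional results, and they do not settle the global regularity of axially symmetric flows with swirl. Among the Prodi-Serrin exponents for $v$ itself, Theorem \ref{th1} covers only $(p,q)=(4,8)$. Theorem \ref{th2}(i) gives regularity only on $\{d=0\}$. When $h\not\equiv0$ both theorems use the resistivity, and Theorem \ref{th2}(ii) uses that it equals the viscosity.
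\end{remark}

Scaling invariant criteria for the Navier-Stokes equations go back to Prodi \cite{Prodi} and Serrin \cite{Serrin} for the velocity, and to Beir\~ao da Veiga \cite{BdV} for its gradient. Axially symmetric flows without swirl are globally regular, by Ladyzhenskaya \cite{Lady} and Ukhovskii-Yudovich \cite{UY}. Theorem \ref{th1} contains both this fact (the case $v=0$) and the $L^8_tL^4_x$ criterion. For exactly axially symmetric flows, Chen-Fang-Zhang \cite{CFZ} proved the Prodi-Serrin criteria on $u^\th$ alone. Logarithmic criteria on $ru^\th$ are due to Lei-Zhang \cite{LZ}, Wei \cite{Wei} and Palasek \cite{Pal}. Our starting point is the paper of Li-Pan \cite{LP}, which carries the criteria of \cite{CFZ} over to the axially symmetric non-resistive MHD-Boussinesq system with $h=h^\th e_\th$. This class of magnetic fields was studied by Lei \cite{Lei}. These swirl criteria rely on the equations of $ru^\th$ and of the quotients of vorticity components by $r$, which do not close without exact symmetry.

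Near the symmetric class there are stability theorems, for example those of Ponce-Racke-Sideris-Titi \cite{PRST} and Liu-Xu \cite{LX}, in which the admissible perturbation shrinks as the background grows. Constantin-Ignatova-Vicol \cite{CIV} treat asymptotically axisymmetric solutions under bounds on the angular mean. In Theorem \ref{th1} nothing is known about $b$ beyond the energy inequality. The field $b$ solves the swirl-free equations with a force that is merely critical, of class $L^4_t\dot H^{-1}_x$. The existence results for that problem known to us, such as Abidi's \cite{Abidi}, require smoother forces.

Criteria on $u^r$ for axially symmetric Navier-Stokes flows begin with Neustupa-Pokorn\'y \cite{NP}. Without symmetry, and for one Cartesian component, Chae-Wolf \cite{CW} treated $\f3p+\f2q<1$, and Wang-Wu-Zhang \cite{WWZ} reached the critical line in the Lorentz space $L^{q,1}_tL^p_x$. The proof of Theorem \ref{th2} follows their use of a backward caloric weight depending on one variable. The difference is that a line or a point, unlike a plane, leaves room for a small power loss. A radial component also appears in the Liouville theorem of Vergara-Hermosilla \cite{VH} for steady flows. For anisotropic criteria for the fully dissipative MHD-Boussinesq system, see \cite{HMWZ}.

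We write $\|\cdot\|_p$ for the norm of $L^p(\bR^3)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. Integrals without a domain are over $\bR^3$. We put $U:=(u,h)$ and $W(t):=\|\na U(t)\|_2^2$. In Section 3 the constants $C$ are absolute. Elsewhere they may depend on $p$, $T_*$, the initial data and the norm in Condition \ref{COND2}, except when they multiply $\ve_0$.

The proof of Theorem \ref{th1} goes as follows. Let $w=\na\times b$. The force acting on $b$ is too rough for an estimate of $\|w/r\|_2$, so we use instead
\[
\Phi_\ka=\ka^2\big\langle w,(-\Delta+\ka^2r^2)^{-1}w\big\rangle,\qquad\ka>0 .
\]
This is a $K$-functional between $\|w/r\|_2^2$ and the kinetic energy. It splits $b$ into a regular part and a part of small energy, in the spirit of Calder\'on \cite{Cal}. Both self-interactions vanish from $\p_t\Phi_\ka$. The remaining cubic term is harmless when $\ka$ is large, while the force is harmless when $\ka$ is small. At a maximum point of $\ka\mapsto\Phi_\ka-\ga\ka^3$ both are absorbed by the dissipation, however large $b$ is. The resulting bound makes the vortex stretching by $b$ small in the $H^1$ estimate.

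Section 2 collects the auxiliary lemmas. Theorem \ref{th1} is proved in Section 3 and Theorem \ref{th2} in Section 4. In both theorems the necessity of the condition is obvious, since a solution that extends is bounded in $H^m$ on $[0,T_*]$.

\section{Preliminaries}
We begin with the axially symmetric form of Ladyzhenskaya's inequality.

\begin{lemma}\label{LAD}
Every axially symmetric scalar $f\in H^1(\bR^3)$ satisfies $\|r^{1/4}f\|_4^2\leq C\|f\|_2\|\na f\|_2$.
\end{lemma}
\begin{proof}
By density let $f\in C_0^\infty$. We have both $rf^2\leq2\int_0^\infty|f\p_rf|\,r'dr'$ and $rf^2\leq2r\int_\bR|f\p_zf|\,dz'$. Multiply these inequalities and integrate with respect to $dr\,dz$.
\end{proof}

The first two estimates in the next lemma are well known; see \cite{HLL}, \cite[(A.5), (A.6)]{Lei} and \cite{Wei}. The other two follow from them by the Sobolev and Agmon inequalities.

\begin{lemma}\label{BS}
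Let $a\in H^3(\bR^3)$ be divergence free, axially symmetric and without swirl. Write $\na\times a=r\O e_\th$ and $Q=a^r/r$. Then
\begin{gather*}
\|\na Q\|_2\leq C\|\O\|_2,\qquad\|\na^2Q\|_2\leq C\|\na\O\|_2,\\
\|Q\|_6\leq C\|\O\|_2,\qquad\|Q\|_\infty^2\leq C\|\O\|_2\|\na\O\|_2 .
\end{gather*}
\end{lemma}

Next we record some facts about the operator $\cL_\ka:=-\Delta+\ka^2r^2$, $\ka>0$.

\begin{lemma}\label{OSC}
If $f\in H^1$ and $rf\in L^2$, then
\be\label{UNC}
\|f\|_2^2\leq\|rf\|_2\|\na f\|_2 .
\ee
The operator $\cL_\ka$ is self-adjoint and invertible on $L^2(\bR^3)$, with domain
\[
\mathcal V=\{f\in H^2:\ r\na f,\ r^2f\in L^2\}.
\]
Its inverse depends smoothly on $\ka$. If $\cL_\ka f\in H^2$, then $f$, $\na f$ and $\na^2f$ belong to $\mathcal V$.
\end{lemma}
\begin{proof}
Inequality \eqref{UNC} follows from $\|f\|_2^2=-\int f\,r\p_rf\,dx$, and it gives $\cL_\ka\geq2\ka$. Since the potential is smooth and nonnegative, $\cL_\ka$ is essentially self-adjoint on $C_0^\infty$. Thus its domain consists of all $f\in L^2$ with $\cL_\ka f\in L^2$ in the sense of distributions. The identity
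\[
\|\Delta f\|_2^2+2\ka^2\|r\na f\|_2^2+\ka^4\|r^2f\|_2^2=\|\cL_\ka f\|_2^2+4\ka^2\|f\|_2^2,\qquad f\in C_0^\infty,
\]
shows that this domain is $\mathcal V$. As $\mathcal V$ does not depend on $\ka$, the inverse is smooth in $\ka$. The last claim follows by applying $\cL_\ka\p_if=\p_i\cL_\ka f-\ka^2\p_i(r^2)f$ twice.
\end{proof}

The following two lemmas are needed only for Theorem \ref{th2}.

\begin{lemma}\label{WEIGHT}
For $s>0$ let $\phi_s:=e^{s\Delta}(d^{-5/4})$. Then $\phi_s$ depends on $x$ only through $d(x)$, and
\be\label{PHI}
C^{-1}(d^2+s)^{-5/8}\leq\phi_s\leq C(d^2+s)^{-5/8},\qquad|\na\phi_s|\leq C(d^2+s)^{-1/2}\phi_s .
\ee
For $1<k\leq\f32$, the Riesz transforms satisfy $\|\phi_sR_iR_jf\|_k\leq C_k\|\phi_sf\|_k$ uniformly in $s$.
\end{lemma}
\begin{proof}
By scaling take $s=1$. Then $\phi_1$ is the convolution of a Gaussian with the locally integrable function $|y|^{-5/4}$, in $\bR^2$ or in $\bR^3$. So it is smooth, positive and radial. For $|x|\geq1$, cut $|y|^{-5/4}$ smoothly at the scale $|x|/4$. The inner part contributes an exponentially small amount. The outer part is $O(|x|^{-5/4})$ with gradient $O(|x|^{-9/4})$, and it is comparable to $|x|^{-5/4}$ near $x$. This proves \eqref{PHI}. Finally, $\phi_1^k$ is comparable to $\min\{1,d^{-5k/4}\}$ and $\f{5k}4<2$. Hence $\phi_1^k$ is a Muckenhoupt $A_1$ weight on $\bR^3$, and the weighted estimate follows from \cite[Chapter V]{Stein}.
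\end{proof}

\begin{lemma}\label{HED}
Suppose that $V\in H^2(\bR^3)$ and $\int_{B_\ell(x)}|V|^2\,dy\leq\mu^2\ell$ for all $x$ and all $\ell>0$. Then $\|\na V\|_3^3\leq C\mu\|\na^2V\|_2^2$.
\end{lemma}
\begin{proof}
We use Hedberg's argument \cite{Hed}. If $\zeta_\ell$ is a standard mollifier and $M$ is the maximal operator, then
\[
|\na V|\leq|\na V-\zeta_\ell*\na V|+|\na\zeta_\ell*V|\leq C\ell\,M(\na^2V)+C\mu\ell^{-2}.
\]
Optimizing in $\ell$ gives $|\na V|^3\leq C\mu\,M(\na^2V)^2$. It remains to integrate.
\end{proof}

Finally we state the basic estimates for \eqref{MB}. The transport equation and the $L^2$ estimate give
\be\label{EN}
\|\rho(t)\|_k=\|\rho_0\|_k\quad(2\leq k\leq\infty),\qquad\sup_{t<T_*}\|U(t)\|_2^2+\int_0^{T_*}W\,dt<\infty .
\ee
With $\cT(f,g,k):=\int\p_lf_i\,\p_ig_j\,\p_lk_j\,dx$, the $H^1$ identity is
\be\label{H1}
\f12W'+\|\na^2U\|_2^2=-\cT(u,u,u)+\cT(h,h,u)-\cT(u,h,h)+\cT(h,u,h)-\int\rho\,\Delta u_3\,dx .
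\ee

\begin{lemma}\label{CONT}
If $W\in L^2(0,T_*)$, then the strong solution extends beyond $T_*$.
\end{lemma}
\begin{proof}
The argument is standard; compare \cite[Sections 3.3--3.6]{LP}. Since $\|\na U\|_3^3\leq CW^{3/4}\|\na^2U\|_2^{3/2}$, \eqref{H1} gives $W'+\|\na^2U\|_2^2\leq CW^3+C$. By Gronwall's inequality, $U\in L^\infty_tH^1\cap L^2_tH^2$ on $(0,T_*)$. Thus $U\in L^4_tL^\infty$ and $\na U\in L^2_tL^4$. So the nonlinear terms in the first two equations of \eqref{MB}, as well as $\rho$, lie in $L^{4/3}_tL^4$. Maximal regularity for the heat flow yields $\na^2U\in L^{4/3}_tL^4$, and hence $\na U\in L^1_tL^\infty$. The transport equation then gives $\na\rho\in L^\infty_tL^\infty$. By the commutator estimate of Kato-Ponce \cite{KP},
\[
\f d{dt}\|(U,\rho)\|_{H^m}^2\leq C\big(1+\|\na(U,\rho)\|_\infty\big)\|(U,\rho)\|_{H^m}^2 .
\]
So the $H^m$ norm stays bounded, and the local existence theory extends the solution.
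\end{proof}

\section{Proof of Theorem \ref{th1}}
The projection $\cP$ is an average of isometries. Therefore $b$ and $v$ are divergence free, $\cP$ commutes with $\Delta$, and
\be\label{PB}
\|\na^jb\|_k+\|\na^jv\|_k\leq3\|\na^ju\|_k\qquad(j\geq0,\ 1\leq k\leq\infty).
\ee
The vorticity $w:=\na\times b=w^\th(t,r,z)e_\th$ belongs to $C([0,T_*);H^2)\cap C^1([0,T_*);L^2)$, and $|w|/r\leq|\na w|$ pointwise.

\subsection{A family of modified energies}
For $\ka>0$ we define
\[
A:=\cL_\ka^{-1}w,\qquad\al:=\na\times A,\qquad a:=b-\al ,
\]
where $\cL_\ka^{-1}$ acts on the Cartesian components. Since $\cL_\ka$ commutes with the action of $O(2)$, we have $A=A^\th(t,r,z)e_\th$, and in particular $\na\cdot A=0$. Both $a$ and $\al$ are divergence free, axially symmetric and without swirl. By Lemma \ref{OSC} they belong to $H^3$. The same lemma justifies the integrations by parts below.

We have $\na\times a=w+\Delta A=\ka^2r^2A$. Hence $\na\times a=r\O e_\th$, where
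\be\label{OM}
\O=\ka^2rA^\th,\qquad\ka^2r\al=-\p_z\O\,e_r+\p_r\O\,e_z .
\ee
Thus $\O$ is $\ka^2$ times the Stokes stream function of $\al$. We set
\[
X:=\|\O\|_2^2,\qquad E:=\|\al\|_2^2=\|\na A\|_2^2,\qquad D:=\ka^2\|\na\al\|_2^2+\ka^4\|r\al\|_2^2,
\]
and
\[
\Phi(\ka,t):=\ka^2\langle w,A\rangle=X+\ka^2E .
\]
By \eqref{OM} and \eqref{UNC},
\be\label{GAP}
\|\na\O\|_2^2\leq D,\qquad E\leq\|r\al\|_2\|\na\al\|_2\leq\f D{2\ka^3}.
\ee
Since $\p_\ka A=-2\ka\cL_\ka^{-1}(r^2A)$, we find
\be\label{DK}
\p_\ka\Phi=2\ka\langle w,A\rangle-2\ka^3\|rA\|_2^2=2\ka E .
\ee
Also $\Phi=\ka^2\langle b,\al\rangle=\langle w^\th/r,\O\rangle$, so the Cauchy-Schwarz inequality gives
\be\label{UP}
\Phi\leq\min\big\{\ka^2\|b\|_2^2,\ \|w/r\|_2^2\big\}.
\ee

\subsection{Evolution of the modified energies}

\begin{lemma}\label{EVOL}
There is $\sigma\in[0,1]$, determined by the choice of $N$, such that for all $\ka>0$ and $t<T_*$,
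\be\label{DT}
\p_t\Phi+2D\leq C_0\Big(\f{XE}\ka\Big)^{1/4}D+C\ka^2N^{\f{3-2\sigma}4}\|\al\|_2^{1-\sigma}\|\na\al\|_2^\sigma+2\ka^2\|\rho_0\|_2\|\al\|_2 .
\ee
Here $C_0$ is an absolute constant.
\end{lemma}
\begin{proof}
Because $\cL_\ka$ is self-adjoint and $\cP\al=\al$,
\[
\f12\p_t\Phi=\ka^2\langle\p_tw,A\rangle=\ka^2\langle\p_tb,\al\rangle=\ka^2\langle\p_tu,\al\rangle .
\]
We insert \eqref{MB}$_1$. The pressure drops out. So do the terms that are linear in $v$: we have
\[
\langle b\cdot\na v+v\cdot\na b,\al\rangle=-\big\langle v,(\na\al+\na\al^T)b\big\rangle=0,
\]
since $(\na\al+\na\al^T)b$ is invariant under $O(2)$ and $\cP v=0$. Therefore
\[
\f12\p_t\Phi=\ka^2\langle\Delta b,\al\rangle-\ka^2\langle b\cdot\na b,\al\rangle+\ka^2\langle h\cdot\na h-v\cdot\na v,\al\rangle+\ka^2\langle\rho e_3,\al\rangle=:I_1+I_2+I_3+I_4 .
\]

\emph{The viscous term.} Using $w=\na\times\al+\ka^2r^2A$ and $\na\times(r^2A)=r^2\al+2rA^\th e_z$, we get
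\[
I_1=-\ka^2\langle w,\na\times\al\rangle=-\ka^2\|\na\al\|_2^2-\ka^4\|r\al\|_2^2-2\ka^4\int rA^\th\al^z\,dx .
\]
The last integral equals $\pi\iint\p_r\big[(rA^\th)^2\big]\,dr\,dz=0$. Hence $I_1=-D$.

\emph{The cubic term.} Since $\langle b\cdot\na\al,\al\rangle=0$, we have
\[
\langle b\cdot\na b,\al\rangle=\langle a\cdot\na a,\al\rangle+\langle\al\cdot\na a,\al\rangle .
\]
The first term on the right vanishes. Indeed, by \eqref{OM},
\[
\ka^2\langle a\cdot\na a,\al\rangle=\ka^2\langle(\na\times a)\times a,\al\rangle=\int\O\,(a^ze_r-a^re_z)\cdot\ka^2r\al\,dx=-\int\O\,a\cdot\na\O\,dx=0 .
\]
For the second term let $Q=a^r/r$. In the cylindrical frame, the nonzero entries of $\na a$ are
\[
Q,\quad\p_ra^r=Q+r\p_rQ,\quad\p_za^r=r\p_zQ,\quad\p_ra^z=r\p_zQ-r\O,\quad\p_za^z=-2Q-r\p_rQ .
\]
So $|\na a|\leq C(|Q|+rg)$ with $g:=|\na Q|+|\O|$. Lemmas \ref{LAD} and \ref{BS}, together with \eqref{GAP}, give
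\[
\|Q\|_\infty+\|r^{1/4}g\|_4\leq C(XD)^{1/4}.
\]
By Lemma \ref{LAD} applied to $|\al|$, the Cauchy-Schwarz inequality and \eqref{GAP},
\[
\|\al\|_2^2+\|r^{1/4}\al\|_4\|r^{1/2}\al\|_2\leq CE^{1/2}\big(\|r\al\|_2\|\na\al\|_2\big)^{1/2}\leq CE^{1/4}\Big(\f D{\ka^3}\Big)^{3/4}.
\]
Consequently,
\[
|I_2|\leq C\ka^2\Big(\|Q\|_\infty\|\al\|_2^2+\|r^{1/4}g\|_4\|r^{1/4}\al\|_4\|r^{1/2}\al\|_2\Big)\leq C\Big(\f{XE}\ka\Big)^{1/4}D .
\]

\emph{The forces.} Clearly $|I_4|\leq\ka^2\|\rho_0\|_2\|\al\|_2$. If $N=\|(v,h)\|_4^8$, an integration by parts gives $|I_3|\leq C\ka^2N^{1/4}\|\na\al\|_2$, and we take $\sigma=1$. If $N=\|\na(v,h)\|_p^q$, define $k\in[2,6]$ by $\f1k=\f43-\f2p$, and put $\sigma=\f6p-\f52$. By the H\"older and Sobolev inequalities,
\[
|I_3|\leq C\ka^2\|\na(v,h)\|_p^2\|\al\|_k\leq C\ka^2N^{2/q}\|\al\|_2^{1-\sigma}\|\na\al\|_2^\sigma .
\]
Since $\f2q=2-\f3p=\f{3-2\sigma}4$, this completes the proof.
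\end{proof}

\subsection{A maximum principle in $\boldsymbol{\ka}$}
From now on $\tau=\tau(t):=T_*-t$, and $\tilde N:=N+\|\rho_0\|_2^{4/3}$. By Condition \ref{COND1} there is $\tau_0\in(0,T_*/2)$ such that the integral of $\tilde N$ over $(T_*-2s,T_*-s)$ is at most $\ve_0$ for all $s\in(0,\tau_0]$. Put $t_0=T_*-\tau_0$. Summing over dyadic intervals, we get for $t_0\leq t<T_*$
\be\label{DYAD}
\int_{t_0}^t\f{\tilde N(t')}{\tau(t')}\,dt'\leq\f{2\ve_0}{\tau},\qquad\int_{t_0}^t\tilde N(t')\,dt'\leq\ve_0\Big(1+\log_2\f{\tau_0}\tau\Big).
\ee

\begin{lemma}\label{MAX}
If $\ve_0$ is a sufficiently small absolute constant, then there is $t_1\in[t_0,T_*)$ such that
\be\label{SMALL}
\Phi(\ka,t)\leq C\ve_0^{1/2}\ka^{3/2}\qquad\text{for all }t\in[t_1,T_*)\text{ and }\ka\geq\f1{\tau}.
\ee
\end{lemma}
\begin{proof}
Fix $K>0$ with $\tau_0\|w(t_0)/r\|_2^2<K\ve_0$. For $\lambda\in(0,1]$ let
\[
\ga(t):=\lambda\big(K\tau^{-1}+\ve_0^{-1/2}\tau^{-3/2}\big)^{-1},\qquad G(\ka,t):=\ga\Phi-\ga^2\ka^3 .
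\]
Then
\be\label{GAM}
\ga^2\leq\ve_0\tau^3,\qquad-\f3{2\tau}\leq\f{\ga'}\ga\leq-\f1\tau .
\ee
Let $y(t):=\sup_{\ka>0}G(\ka,t)$. By \eqref{UP}, $G\to0$ as $\ka\to0$ and $G\to-\infty$ as $\ka\to\infty$, locally uniformly in $t$. Hence $y$ is continuous and nonnegative, and $y(t_0)<\ve_0$ by the choice of $K$. Near a time at which $y>0$, the supremum is attained in a fixed compact subset of $(0,\infty)$. Since $G$ is $C^1$, the function $y$ is locally Lipschitz on $\{y>0\}$. At almost every time in this set, $y'(t)=\p_tG(\ka,t)$ for any maximum point $\ka$.

Fix an absolute constant $c_0\in(0,\f13]$ with $C_0(\f32c_0)^{1/4}\leq1$. We claim that
\be\label{ODE}
y'\leq-\f y\tau+C_1\Big(\f{\ve_0}\tau+\tilde N\Big)\qquad\text{a.e. on }\{0<y\leq c_0\},
\ee
with an absolute constant $C_1$.

Let $\ka$ be a maximum point at such a time. By \eqref{DK}, the equation $\p_\ka G=0$ reads
\be\label{CRIT}
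E=\f32\ga\ka .
\ee
It follows that
\[
y=\ga X+\f12\ga^2\ka^3,\qquad\f{XE}\ka=\f32\ga X\leq\f32c_0,\qquad\ga\ka^2E=\f32\ga^2\ka^3\leq3y\leq1 .
\]
So the first term on the right of \eqref{DT} is at most $D$.

Put $Z:=\ga D$. By \eqref{GAP} and \eqref{CRIT}, $Z\geq2\ga\ka^3E=3\ga^2\ka^4$, and thus $\ga^{1/2}\ka\leq Z^{1/4}$. Hence
\begin{gather*}
\ga\ka^2\|\al\|_2=\ga^{1/2}\ka\,(\ga\ka^2E)^{1/2}\leq Z^{1/4},\qquad\ga\ka^2\|\na\al\|_2\leq\ga^{1/2}\ka\,Z^{1/2}\leq Z^{3/4},\\
\f{\ga^2\ka^3}\tau\leq\f{\ga^{1/2}}\tau Z^{3/4}\leq\Big(\f{\ve_0}\tau\Big)^{1/4}Z^{3/4}.
\end{gather*}
Combining these bounds with \eqref{DT} and \eqref{GAM}, we obtain
\[
\begin{split}
\p_tG&=\f{\ga'}\ga\,G-\ga\ga'\ka^3+\ga\,\p_t\Phi\\
&\leq-\f y\tau-Z+\f32\Big(\f{\ve_0}\tau\Big)^{1/4}Z^{3/4}+CN^{\f{3-2\sigma}4}Z^{\f{1+2\sigma}4}+2\|\rho_0\|_2Z^{1/4}.
\end{split}
\]
Young's inequality now gives \eqref{ODE}.

By \eqref{ODE}, $(y/\tau)'\leq C_1(\ve_0\tau^{-2}+\tilde N\tau^{-1})$ almost everywhere on $\{0<y\leq c_0\}$. We integrate from $t_0$, or from the last zero of $y$, and use \eqref{DYAD}. This shows that
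\be\label{YB}
y(t)\leq(1+3C_1)\ve_0
\ee
as long as $y\leq c_0$ on $[t_0,t]$. If $(1+3C_1)\ve_0<c_0$, then by continuity \eqref{YB} holds on all of $[t_0,T_*)$. That is, for all $\ka>0$ and $\lambda\in(0,1]$,
\[
\Phi(\ka,t)\leq\ga\ka^3+C\ve_0\ga^{-1}.
\]

Choose $t_1$ so that $K\leq(\ve_0\tau)^{-1/2}$ for $t\geq t_1$. For such $t$, as $\lambda$ varies, $\ga(t)$ takes every value in $(0,\f12\ve_0^{1/2}\tau^{3/2}]$. If $\ka\geq1/\tau$, we may therefore take $\ga(t)=\f12\ve_0^{1/2}\ka^{-3/2}$. This yields \eqref{SMALL}.
\end{proof}

The size of $b$ has entered only through $K$, and so it affects only the time $t_1$.

\begin{corollary}\label{STR}
For $t\in[t_1,T_*)$,
\[
\int\f{|b^r|}r|w|^2\,dx\leq C\ve_0^{1/4}\Big(\|\na w\|_2^2+\f1\tau\|w\|_2^2\Big).
\]
\end{corollary}
\begin{proof}
Let $\ell_j=2^{-j}\sqrt\tau$. We partition the space into $S_0=\{r\geq\ell_0\}$ and $S_j=\{\ell_j\leq r<2\ell_j\}$, $j\geq1$. Put
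\[
m_j^2:=\int_{S_j}\big(|\na w|^2+\ell_j^{-2}|w|^2\big)\,dx .
\]
Since $|w|/r\leq|\na w|$, we have $\sum_jm_j^2\leq5\|\na w\|_2^2+\tau^{-1}\|w\|_2^2$. The Sobolev inequality and scaling give $\|w\|_{L^6(S_j)}\leq Cm_j$. Interpolating with $\|w\|_{L^2(S_j)}\leq\ell_jm_j$, we get
\[
\|w\|_{L^{12/5}(S_j)}^2\leq C\ell_j^{3/2}m_j^2,\qquad\|w\|_{L^4(S_j)}^2\leq C\ell_j^{1/2}m_j^2 .
\]
On $S_j$ we use the splitting $b=a+\al$ with $\ka=\ell_j^{-2}\geq1/\tau$. By \eqref{SMALL} and Lemma \ref{BS},
\[
\|a^r/r\|_6\leq C\ve_0^{1/4}\ell_j^{-3/2},\qquad\|\al\|_2\leq C\ve_0^{1/4}\ell_j^{1/2}.
\]
Therefore
\[
\int_{S_j}\f{|b^r|}r|w|^2\,dx\leq\|a^r/r\|_6\|w\|_{L^{12/5}(S_j)}^2+\ell_j^{-1}\|\al\|_2\|w\|_{L^4(S_j)}^2\leq C\ve_0^{1/4}m_j^2 .
\]
Summing over $j$ finishes the proof.
\end{proof}

\subsection{The $\boldsymbol{H^1}$ estimate and the end of the proof}
We expand $\cT(u,u,u)$ in \eqref{H1} using $u=b+v$. The only cubic term that contains neither $v$ nor $h$ is
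\[
-\cT(b,b,b)=\langle b\cdot\na b,\Delta b\rangle=\langle w\cdot\na b,w\rangle=\int\f{b^r}r|w|^2\,dx .
\]
It is controlled by Corollary \ref{STR}.

Every other cubic term has a factor $\na v$ or $\na h$. If $N=\|(v,h)\|_4^8$, we integrate by parts to remove the derivative from this factor. By \eqref{PB} and the Gagliardo-Nirenberg inequality, the term is at most
\[
C\|(v,h)\|_4\|\na U\|_4\|\na^2U\|_2\leq C(NW)^{1/8}\|\na^2U\|_2^{7/4}.
\]
If $N=\|\na(v,h)\|_p^q$, it is at most
\[
C\|\na(v,h)\|_p\|\na U\|_{\f{2p}{p-1}}^2\leq C(NW)^{1/q}\|\na^2U\|_2^{2-2/q}.
\]
In both cases, for small $\ve_0$, Young's inequality gives
\[
W'\leq C\Big(\f{\ve_0^{1/4}}\tau+N\Big)W+C\|\rho_0\|_2^2\qquad\text{on }[t_1,T_*).
\]
By Gronwall's inequality and \eqref{DYAD}, $W(t)=O\big(\tau^{-C\ve_0^{1/4}}\big)$ as $t\to T_*$, where the constant in the exponent is absolute. We fix $\ve_0$ so that $C\ve_0^{1/4}\leq\f14$. Then $W\in L^2(0,T_*)$, and Lemma \ref{CONT} completes the proof of Theorem \ref{th1}.\qed

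\section{Proof of Theorem \ref{th2}}
Set $n(t):=\|u^d(t)\|_p^q$ if \eqref{C2} holds. In the other case of Condition \ref{COND2}, set $p=3$ and $n:=0$. In both cases $n\in L^1(0,T_*)$.

\subsection{$\boldsymbol{L^\infty_tL^6}$ estimate of the mean axial field}
This step concerns part (ii) only. Define
\[
\Pi:=\f1{r^2}\int_0^rh^z(t,r',z)\,r'dr'=\int_0^1h^z(t,\lambda r,z)\,\lambda\,d\lambda .
\]
By Minkowski's inequality, $\|\Pi\|_{H^m}\leq C\|h\|_{H^m}$. The condition $\na\cdot h=0$ gives
\be\label{HR}
h^r=-r\p_z\Pi .
\ee
Integrating the $z$-component of \eqref{MB}$_2$ over a horizontal disc, we obtain the classical equation $\p_t\psi+u\cdot\na\psi=(\Delta-\f2r\p_r)\psi$ for the flux function $\psi=r^2\Pi$. Equivalently,
\[
\p_t\Pi+u\cdot\na\Pi=\Big(\Delta+\f2r\p_r\Big)\Pi-\f{2u^r}r\Pi .
\]
We multiply by $\Pi^5$ and put $f=\Pi^3$. The term $\f2r\p_r\Pi$ contributes a nonpositive integral over the axis. Since $p'=\f p{p-1}<2$, Hardy's inequality $\|g/r\|_{p'}\leq C\|\na g\|_{p'}$ applies to $g=f^2$. Hence
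\[
\f16\f d{dt}\|f\|_2^2+\f59\|\na f\|_2^2\leq C\|u^r\|_p\|f\|_{\f{2p}{p-2}}\|\na f\|_2\leq C\|u^r\|_p\|f\|_2^{1-\f3p}\|\na f\|_2^{1+\f3p}.
\]
By Young's inequality when $p>3$, and by the smallness of $\ve_0$ when $p=3$, we get $\f d{dt}\|f\|_2^2\leq Cn\|f\|_2^2$. Thus
\be\label{PI}
\sup_{t<T_*}\|\Pi(t)\|_6<\infty .
\ee

\subsection{Decay of the energy near $\boldsymbol{\{d=0\}}$}

\begin{lemma}\label{DEC}
Assume Condition \ref{COND2}, in the setting of either part of Theorem \ref{th2}. Then for all $t_2\in[T_*/2,T_*)$ and $0<\ell^2\leq T_*/2$,
\be\label{DECAY}
\int_{d<\ell}|U(t_2)|^2\,dx+\int_{t_2-\ell^2}^{t_2}\int_{d<\ell}|\na U|^2\,dx\,dt\leq C\ell^{9/8},
\ee
with $C$ independent of $t_2$ and $\ell$.
\end{lemma}
\begin{proof}
For $0\leq t\leq t_2$ let $s=t_2-t+\ell^2$, and let $\phi=\phi_s$ be the weight of Lemma \ref{WEIGHT}. Then $\p_t\phi+\Delta\phi=0$. Put $\cE=\int\phi|U|^2dx$ and $\cD=\int\phi|\na U|^2dx$. The local energy identity gives
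\[
\cE'+2\cD=\int(|U|^2+2P)\,u\cdot\na\phi\,dx-2\int(u\cdot h)\,h\cdot\na\phi\,dx+2\int\phi\rho u_3\,dx=:J_1+J_2+J_3 .
\]
Write $B:=\cD+\cE/s$. By \eqref{PHI}, $\|\na(\sqrt\phi\,U)\|_2^2\leq CB$. Let $\delta=\f1{48}$.

Since $\phi$ is a function of $d$, we have $|u\cdot\na\phi|\leq Cs^{-1/2}\phi|u^d|$. Also $P=R_iR_j(u_iu_j-h_ih_j)$ and $1<p'\leq\f32$. By Lemma \ref{WEIGHT} and the Gagliardo-Nirenberg inequality,
\[
\begin{split}
|J_1|&\leq Cs^{-1/2}\|u^d\|_p\|\sqrt\phi\,U\|_{2p'}^2\leq Cs^{-1/2}\|u^d\|_p\,\cE^{1-\f3{2p}}B^{\f3{2p}}\\
&\leq C\|u^d\|_p\,\cE^{\f12-\f3{2p}}B^{\f12+\f3{2p}}\leq\delta B+Cn\cE .
\end{split}
\]
For $p=3$ the last step uses the smallness of $\ve_0$.

In part (i), $J_2=0$. In part (ii) we insert \eqref{HR}, integrate by parts in $z$, and use $|r\p_r\phi|\leq C\phi$ and \eqref{PI}:
\[
|J_2|=2\Big|\int\Pi\,r\p_r\phi\,\p_z(u\cdot h)\,dx\Big|\leq C\|\Pi\|_6\|\sqrt\phi\,U\|_3\,\cD^{1/2}\leq C\cE^{1/4}B^{3/4}\leq\delta B+C\cE .
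\]
Since $s\phi\leq Cs^{3/8}\leq C$, we also have
\[
|J_3|\leq\delta\f\cE s+\f s\delta\int\phi\rho^2\,dx\leq\delta B+C .
\]
Altogether,
\[
\cE'+\cD\leq\Big(\f1{16s}+C+Cn\Big)\cE+C .
\]
At $t=0$ we have $s\geq T_*/2$, so $\cE(0)\leq C$. Gronwall's inequality yields
\[
\cE(t_2)+\int_0^{t_2}\cD\,dt\leq C\ell^{-1/8}.
\]
Finally, $\phi\geq C^{-1}\ell^{-5/4}$ where $d<\ell$ and $t\geq t_2-\ell^2$. This proves \eqref{DECAY}.
\end{proof}

\subsection{End of the proof}
\emph{Part (i).} The pair $(u,P)$ is a suitable weak solution of the Navier-Stokes equations on $\bR^3\times(0,T_*)$, with the bounded force $\rho e_3$. Let $d(x_0)=0$. Letting $t_2\to T_*$ in \eqref{DECAY}, we get
\[
\lim_{\ell\to0}\f1\ell\int_{T_*-\ell^2}^{T_*}\int_{B_\ell(x_0)}|\na u|^2\,dx\,dt=0 .
\]
By the criterion of Caffarelli-Kohn-Nirenberg \cite{CKN}, in the form for backward cylinders given in \cite{LS}, a suitable weak solution with this property is bounded in $B_\ell(x_0)\times(T_*-\ell^2,T_*)$ for some $\ell>0$.

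\emph{Part (ii).} Let $t\in[T_*/2,T_*)$ and let $\ell_*>0$ be small. Take a smooth function $\chi=\chi(r)$ with values in $[0,1]$, equal to $1$ for $r\leq\ell_*/2$ and to $0$ for $r\geq\ell_*$. Put $V_1=\chi U$ and $V_2=U-V_1$. By \eqref{DECAY},
\[
\int_{r<\ell}|V_1|^2\,dx\leq C\ell_*^{1/8}\ell\qquad\text{for all }\ell>0 .
\]
The same bound holds for the integral over any ball $B_\ell(x)$. This is clear if $r(x)\leq2\ell$. Otherwise the set $\{r<2r(x)\}$ contains at least $C^{-1}r(x)/\ell$ disjoint rotated copies of the ball, and $|V_1|$ is axially symmetric. Hence Lemma \ref{HED} gives
\[
\|\na V_1\|_3^3\leq C\ell_*^{1/16}\|\na^2U\|_2^2+C_{\ell_*}\|U\|_{H^1}^2 .
\]
The scalar $|\na V_2|$ is axially symmetric and vanishes for $r<\ell_*/2$. By Lemma \ref{LAD},
\[
\|\na V_2\|_3^3\leq\|\na V_2\|_2\|\na V_2\|_4^2\leq C_{\ell_*}\|U\|_{H^1}^2\|U\|_{H^2}.
\]
The cubic terms in \eqref{H1} are bounded by $C\|\na U\|_3^3$. We fix $\ell_*$ small and use Young's inequality and \eqref{EN} to obtain $W'\leq C(1+W)^2$ on $[T_*/2,T_*)$. Since $W\in L^1(0,T_*)$, Gronwall's inequality shows that $W$ is bounded. Lemma \ref{CONT} completes the proof of Theorem \ref{th2}.\qed

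\end{document}
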